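\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dn}{\Downarrow}

\begin{document}

\title{\bf Newton interpolation and the Drinfel'd polynomial\\
of a tridiagonal pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,A^*$ be a sharp tridiagonal pair over a field $\F$. Ito and
Terwilliger attached to this pair a polynomial $P$, called the Drinfel'd
polynomial. Its definition uses a standard ordering of the eigenspaces of
$A$ and another of those of $A^*$. They proved that $P$ does not change
when either ordering is reversed or when $A$ and $A^*$ are exchanged. We
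give a short proof of this theorem, for every field and every type of
tridiagonal pair. The main observation is that the sums defining $P$
before and after a reversal come from Newton's forward and backward
formulas for a single interpolating polynomial.

\bigskip\noindent
{\bf Keywords}. Tridiagonal pair, Drinfel'd polynomial, divided difference.

\noindent
{\bf 2020 Mathematics Subject Classification}. Primary: 15A21.
Secondary: 05E30, 33D15, 41A05.
\end{abstract}

\section{Tridiagonal pairs}

Fix a field $\F$, of any characteristic, and a nonzero finite-dimensional
$\F$-vector space $V$.

\begin{definition}[{\cite[Definition 1.1]{ITT}}]\label{def:tdp}
Two diagonalizable linear maps $A,A^*$ on $V$ form a {\it tridiagonal pair}
if the following hold.
\begin{itemize}
\item[(i)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
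\item[(ii)] The eigenspaces of $A^*$ can be listed as
$V^*_0,\ldots,V^*_\delta$ so that
$AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(iii)] The only subspaces invariant under both $A$ and $A^*$ are
$0$ and $V$.
\end{itemize}
A space whose index is out of range is understood to be $0$. Orderings as
in (i), (ii) are called {\it standard}.
\end{definition}

Write $\theta_i$ for the eigenvalue of $A$ on $V_i$, and $\theta^*_i$ for
that of $A^*$ on $V^*_i$. The following facts from \cite{ITT} are needed to
set up the Drinfel'd polynomial. They are the only results that we use
without proof.
\begin{itemize}
\item[(a)] A standard ordering is unique up to reversal, and $d=\delta$
\cite[Lemmas 2.4, 4.5]{ITT}.
\item[(b)] The spaces $V_i,V^*_i,V_{d-i},V^*_{d-i}$ have equal dimension
\cite[Corollary 5.7]{ITT}.
\item[(c)] The ratios
$(\theta_{i-2}-\theta_{i+1})/(\theta_{i-1}-\theta_i)$ and
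$(\theta^*_{i-2}-\theta^*_{i+1})/(\theta^*_{i-1}-\theta^*_i)$,
for $2\le i\le d-1$, all have the same value \cite[Theorem 11.1]{ITT}.
\end{itemize}
The pair is {\it sharp} if $\dim V_0=1$.

\medskip
In \cite{IT}, Ito and Terwilliger defined the Drinfel'd polynomial $P$ of
a sharp tridiagonal pair; see \cite{ITq,Yang} for applications. Their main
theorem \cite[Theorem 8.7]{IT} says that $P$ is unaffected by reversing
either standard ordering and by exchanging $A$ with $A^*$. The hard part is
the reversal. Their proof of it starts from a formula of Nomura and
Terwilliger \cite[Theorem 9.3]{NT} for the effect of a reversal on the
split sequence. It proves a companion expansion by induction, using a table
of seven cases, and then evaluates the resulting multiple sum by means of
two identities for certain scalars $[r,s,t]$. We know of no other proof that
covers all types.

\medskip
Our proof needs none of these ingredients, and runs as follows. Apart from
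one degenerate type, $P$ is the trace of $F(A)E^*_0$, where $E^*_0$ is the
projection onto $V^*_0$ and $F$ is a polynomial given in Newton form with
nodes $\theta_0,\ldots,\theta_d$. We write down the entire table of divided
differences of $F$; each entry is a product. One edge of the table gives
$P$, and the opposite edge gives the polynomial for the reversed ordering.
We do this once, with an indeterminate in place of the base $\beta$, and
then specialize. The result is Theorem \ref{thm:main}.

\medskip
Several parts of the argument are due to others. The results of Section 3
are from \cite[Section 7]{NT}; we include condensed proofs, which follow the
ideas of \cite{NT} and \cite[Section 4]{ITT}. The short calculation of
Section 6 is that of \cite[Section 8]{IT}, and the case $m=0$ of our
equation \eqref{eq:sep} is \cite[Lemma 4.9]{IT}. Interpolation is a known
way to prove $q$-series identities \cite{FL,IS}. For generic parameters,
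the evaluation of $F$ at the nodes is a form of the
$q$-Pfaff--Saalsch\"utz sum \cite{GR}, and products like the resulting
values serve as bases in Rosengren's treatment of $6j$-symbols \cite{Ros}.
Reduction to generic eigenvalue sequences is also a familiar device;
compare \cite{INT}. What we add is the observation that one explicit table
of divided differences contains both expressions for $P$.

\section{Tridiagonal systems and the $D_4$ action}

From now on $A,A^*$ is a sharp tridiagonal pair on $V$, with standard
orderings as in Definition \ref{def:tdp}. Let $E_i$ (resp.\ $E^*_i$) be the
projection onto $V_i$ (resp.\ $V^*_i$) along the other eigenspaces of $A$
(resp.\ $A^*$). The sequence
\[
\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)
\]
is called a {\it sharp tridiagonal system}. By (b), three more such systems
are
\begin{align*}
\Phi^*&=(A^*;\{E^*_i\}_{i=0}^d;A;\{E_i\}_{i=0}^d),\\
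\Phi^\downarrow&=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_{d-i}\}_{i=0}^d),\\
\Phi^\Dn&=(A;\{E_{d-i}\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d).
\end{align*}
These operations generate an action of the dihedral group $D_4$. Since
$\Phi^\downarrow=\Phi^{*\Dn*}$, the operations $*$ and $\Dn$ already
generate it. If $f$ is an object built from $\Phi$, then $f^*$ and $f^\Dn$
are the same object built from $\Phi^*$ and $\Phi^\Dn$. We call $f$
{\it $D_4$-invariant} if it is constant on the orbit of $\Phi$.

\begin{definition}[{\cite[Definition 4.3]{IT}}]
For $d\ge3$ the {\it base} $\beta$ is defined by letting $\beta+1$ be the
common value in (c). For $d\le2$ it is an arbitrary nonzero scalar, chosen
once for the whole orbit of $\Phi$.
\end{definition}

The base is $D_4$-invariant. Clearing denominators in (c), we find
$\gamma,\gamma^*\in\F$ such that
\begin{equation}\label{eq:rec}
\theta_{i+1}=\beta\theta_i-\theta_{i-1}+\gamma,\qquad
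\theta^*_{i+1}=\beta\theta^*_i-\theta^*_{i-1}+\gamma^*
\qquad(1\le i\le d-1).
\end{equation}
For $d\le2$ the existence of $\gamma,\gamma^*$ is trivial.

Let $x$ and $\lambda$ be commuting indeterminates. For $0\le i\le d$ put
\[
\tau_i=\prod_{k=0}^{i-1}(x-\theta_k),\quad
\eta_i=\prod_{k=0}^{i-1}(x-\theta_{d-k}),\quad
\xi_i=\prod_{k=1}^{i}(x-\theta_k),\quad
\sigma_i=\prod_{k=1}^{i}(\theta^*_0-\theta^*_k).
\]
Empty products equal $1$. Thus $\tau^\Dn_i=\eta_i$ and
$\sigma_i=\sigma^\Dn_i=\xi^*_i(\theta^*_0)$.

\section{The split sequence}

\begin{lemma}\label{lem:tri}
Let $0\le i\le d$, and let $f\in\F[x]$ have degree less than $i$. Then
\begin{align}
\xi^*_i(A^*)\tau_i(A)E^*_0&=\sigma_iE^*_0\tau_i(A)E^*_0,&
E_0\tau^*_i(A^*)\xi_i(A)&=\sigma^*_iE_0\tau^*_i(A^*)E_0,
\label{eq:tri1}\\
\tau^*_i(A^*)f(A)E^*_0&=0,&
E_0f(A^*)\tau_i(A)&=0.
\label{eq:tri2}
\end{align}
\end{lemma}

\begin{proof}
By Definition \ref{def:tdp}, we have $E^*_jg(A)E^*_0=0$ and
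$E_0g(A^*)E_j=0$ for every polynomial $g$ of degree less than $j$. Between
the two polynomial factors insert $I=\sum_jE^*_j$ in the left column, and
$I=\sum_jE_j$ in the right column. In \eqref{eq:tri1} the terms with $j>i$
vanish by the first sentence, and those with $1\le j\le i$ vanish because
$\xi^*_i(\theta^*_j)=\xi_i(\theta_j)=0$. In \eqref{eq:tri2} the terms with
$j\ge i$ vanish by the first sentence, and the others because
$\tau^*_i(\theta^*_j)=\tau_i(\theta_j)=0$.
\end{proof}

\begin{definition}
By \eqref{eq:tri1}, the map $\xi^*_i(A^*)\tau_i(A)$ acts on the line
$V^*_0$ as a scalar $\zeta_i$. The sequence $\{\zeta_i\}_{i=0}^d$ is the
{\it split sequence} of $\Phi$.
\end{definition}

An idempotent $E$ of rank one satisfies $EXE=\tr(XE)E$ for all $X$. So
\eqref{eq:tri1}, applied to $\Phi$, $\Phi^\Dn$ and $\Phi^*$, gives
\begin{equation}\label{eq:trace}
\zeta_i=\sigma_i\tr\bigl(\tau_i(A)E^*_0\bigr),\quad
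\zeta^\Dn_i=\sigma_i\tr\bigl(\eta_i(A)E^*_0\bigr),\quad
\zeta^*_i=\sigma^*_i\tr\bigl(\tau^*_i(A^*)E_0\bigr).
\end{equation}

\begin{lemma}\label{lem:star}
We have $\zeta^*_i=\zeta_i$ for $0\le i\le d$.
\end{lemma}

\begin{proof}
Both $\xi_i-\tau_i$ and $\xi^*_i-\tau^*_i$ have degree less than $i$, so
\eqref{eq:tri2} gives
\[
E_0\xi^*_i(A^*)\tau_i(A)E^*_0
=E_0\tau^*_i(A^*)\tau_i(A)E^*_0
=E_0\tau^*_i(A^*)\xi_i(A)E^*_0 .
\]
The left side is $\zeta_iE_0E^*_0$. The right side is $\zeta^*_iE_0E^*_0$,
by \eqref{eq:tri1} and \eqref{eq:trace}. It remains to see that
$E_0E^*_0\ne0$. Put
\[
W_j=(V^*_0+\cdots+V^*_j)\cap(V_{j+1}+\cdots+V_d)\qquad(-1\le j\le d),
\]
so that $W_{-1}=W_d=0$. For $0\le j<d$ we have
$(A-\theta_{j+1}I)W_j\subseteq W_{j+1}$ and
$(A^*-\theta^*_jI)W_j\subseteq W_{j-1}$. Hence $\sum_jW_j$ is invariant
under $A$ and $A^*$. It lies in $\ker E_0\neq V$, so it is zero. In
particular $V^*_0\cap\ker E_0=W_0=0$.
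\end{proof}

\section{The Drinfel'd polynomial}

For $d=0$ the Drinfel'd polynomial is $1$, so we assume $d\ge1$ from here
on. Following \cite{IT}, we distinguish five types and define scalars
$\alpha_1,\ldots,\alpha_d$ in four of them.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
type & condition & $\alpha_i$\\ \hline
I & $\beta\ne\pm2$ & $(q^i-q^{-i})^2/(q^d-q^{-d})^2$\\
II & $\beta=2$, $\operatorname{char}\F\ne2$ & $i^2/d^2$\\
${\rm III}^-$ & $\beta=-2$, $\operatorname{char}\F\ne2$, $d$ odd
 & $1$ for odd $i$, $0$ for even $i$\\
IV & $\beta=0$, $\operatorname{char}\F=2$
 & $1$ for odd $i$, $0$ for even $i$\\
${\rm III}^+$ & $\beta=-2$, $\operatorname{char}\F\ne2$, $d$ even
 & see Section 6
\end{tabular}
\end{center}
In type I, $q$ is an element of the algebraic closure $\overline\F$ with
$q^2+q^{-2}=\beta$.

\begin{note}\label{note:types}
By \eqref{eq:rec}, $\theta_i$ has the form $a+bq^{2i}+cq^{-2i}$ in type I,
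and equals $\theta_0+i(\theta_1-\theta_0)+\gamma i(i-1)/2$ in type II.
Since $\theta_d\ne\theta_0$, the denominators in the table are nonzero. In
type IV we have $d=3$: the condition $\beta=0$ excludes $d\le2$, and for
$d\ge4$ the recurrence would give $\theta_4=\theta_0$.
\end{note}

The four formulas for $\alpha_i$ are instances of one formula. Define
polynomials $s_i\in\F[t]$ by $s_0=0$, $s_1=1$ and
$s_{i+1}=ts_i-s_{i-1}+2$. For a nonzero $q$ in any extension field of $\F$,
\begin{equation}\label{eq:s}
(q-q^{-1})^2\,s_i(q^2+q^{-2})=(q^i-q^{-i})^2,
\end{equation}
because both sides have the same initial values and satisfy the same
recurrence.

\begin{lemma}\label{lem:alpha}
If $\Phi$ is not of type ${\rm III}^+$, then $s_d(\beta)\ne0$ and
$\alpha_i=s_i(\beta)/s_d(\beta)$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
Use \eqref{eq:s} in type I, and $s_i(2)=i^2$ in type II. In types
${\rm III}^-$ and IV we have $\beta=-2$ and $d$ is odd, while the sequence
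$s_i(-2)$ is $0,1,0,1,\ldots$.
\end{proof}

Abbreviate
\[
u=\theta_0\theta^*_d+\theta_d\theta^*_0-\lambda,\qquad
v=\theta_0\theta^*_0+\theta_d\theta^*_d-\lambda .
\]
Then $v=u+(\theta_0-\theta_d)(\theta^*_0-\theta^*_d)$. The operation $*$
fixes $u$ and $v$, and $\Dn$ exchanges them.

\begin{definition}[{\cite[Definitions 7.1, 7.8]{IT}}]\label{def:P}
If $\Phi$ is not of type ${\rm III}^+$, its {\it Drinfel'd polynomial} is
\[
P=\sum_{i=0}^d\zeta_i\,p_{i+1}\cdots p_d,\qquad\text{where}\qquad
p_i=\alpha_iu+(\theta_0-\theta_i)(\theta^*_0-\theta^*_i).
\]
\end{definition}

The $\alpha_i$ depend only on $\beta$ and $d$. Therefore
\begin{equation}\label{eq:pdown}
p^*_i=p_i,\qquad
p^\Dn_i=\alpha_iv+(\theta_d-\theta_{d-i})(\theta^*_0-\theta^*_i).
\end{equation}

\section{A table of divided differences}

In view of \eqref{eq:trace}, the equality $P=P^\Dn$ will follow from the
identity
\begin{equation}\label{eq:key}
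\sum_{i=0}^d\sigma_i\,\tau_i(x)\,p_{i+1}\cdots p_d
=\sum_{i=0}^d\sigma_i\,\eta_i(x)\,p^\Dn_{i+1}\cdots p^\Dn_d .
\end{equation}
Both sides are polynomial expressions in $x$, $\lambda$ and the scalars
$\theta_i,\theta^*_i,\alpha_i$. So \eqref{eq:key} makes sense when these
scalars are taken from any field, whether or not they come from a
tridiagonal system. We first recall Newton's formulas.

\begin{lemma}[Newton]\label{lem:newton}
Let $\theta_0,\ldots,\theta_d$ be distinct elements of a field $L$. Suppose
that elements $H_{m,n}\in L$ $(0\le m\le n\le d)$ satisfy
\begin{equation}\label{eq:dd}
H_{m+1,n}-H_{m,n-1}=(\theta_n-\theta_m)H_{m,n}\qquad(m<n).
\end{equation}
Then $\sum_{i=0}^dH_{0,i}\,\tau_i$ and $\sum_{i=0}^dH_{d-i,d}\,\eta_i$ both
equal the polynomial of degree at most $d$ that takes the value $H_{j,j}$
at $\theta_j$ for $0\le j\le d$.
\end{lemma}

\begin{proof}
Let $F_{m,n}$ be the polynomial of degree at most $n-m$ with value
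$H_{j,j}$ at $\theta_j$ for $m\le j\le n$. Comparing values at these points
gives
\[
(\theta_n-\theta_m)F_{m,n}
=(x-\theta_m)F_{m+1,n}-(x-\theta_n)F_{m,n-1}\qquad(m<n).
\]
By induction on $n-m$, the coefficient of $x^{n-m}$ in $F_{m,n}$ is
$H_{m,n}$. Hence $F_{0,i}-F_{0,i-1}=H_{0,i}\tau_i$ and
$F_{d-i,d}-F_{d-i+1,d}=H_{d-i,d}\eta_i$ for $1\le i\le d$. Now sum over $i$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:q}
Let $K$ be a field, and let $q,a,b,c,a^*,b^*,c^*\in K$ with $q\ne0$ and
$q^{2d}\ne1$. Put
\[
\theta_i=a+bq^{2i}+cq^{-2i},\quad
\theta^*_i=a^*+b^*q^{2i}+c^*q^{-2i},\quad
\alpha_i=\frac{(q^i-q^{-i})^2}{(q^d-q^{-d})^2}.
\]
If $\theta_0,\ldots,\theta_d$ are distinct, then \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Define elements of $K[\lambda]$ by
\begin{align*}
y_m&=(q^d-q^{-d})^2(bc^*q^{2m}+cb^*q^{-2m})+\kappa,\\
z_n&=(q^d-q^{-d})^2(bb^*q^{2n}+cc^*q^{-2n})+\kappa,
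\end{align*}
where $\kappa\in K[\lambda]$ is chosen so that $y_0=u$. Let
$0\le m<n\le d$ and $i=n-m$. Multiplying
\[
\theta_n-\theta_m=(q^i-q^{-i})(bq^{n+m}-cq^{-n-m})
\quad\text{by}\quad
\theta^*_0-\theta^*_i=(q^i-q^{-i})(c^*q^{-i}-b^*q^{i}),
\]
we get
\begin{equation}\label{eq:sep}
(\theta_n-\theta_m)(\theta^*_0-\theta^*_i)=\alpha_i(y_m-z_n).
\end{equation}
Taking $m=0$ gives $p_i=\alpha_iz_i$, and in particular $z_d=p_d=v$. Taking
$n=d$ and using \eqref{eq:pdown} then gives $p^\Dn_i=\alpha_iy_{d-i}$.

For $0\le m\le n\le d$, again with $i=n-m$, define
\[
H_{m,n}=\sigma_i\,(\alpha_{i+1}\cdots\alpha_d)\,
(y_0\cdots y_{m-1})\,(z_{n+1}\cdots z_d).
\]
If $m<n$, then by \eqref{eq:sep} and
$\sigma_i=\sigma_{i-1}(\theta^*_0-\theta^*_i)$,
\begin{align*}
H_{m+1,n}-H_{m,n-1}
&=\sigma_{i-1}\,\alpha_i(y_m-z_n)\,(\alpha_{i+1}\cdots\alpha_d)\,
(y_0\cdots y_{m-1})\,(z_{n+1}\cdots z_d)\\
&=(\theta_n-\theta_m)H_{m,n}.
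\end{align*}
So Lemma \ref{lem:newton} applies over $L=K(\lambda)$. The two edges of the
table are
\begin{align*}
H_{0,i}&=\sigma_i\prod_{k=i+1}^d\alpha_kz_k=\sigma_i\,p_{i+1}\cdots p_d,\\
H_{d-i,d}&=\sigma_i\prod_{k=i+1}^d\alpha_ky_{d-k}
=\sigma_i\,p^\Dn_{i+1}\cdots p^\Dn_d ,
\end{align*}
and \eqref{eq:key} follows.
\end{proof}

\begin{lemma}\label{lem:all}
If $\Phi$ is not of type ${\rm III}^+$, then \eqref{eq:key} holds for
$\Phi$.
\end{lemma}

\begin{proof}
In this proof $q$ is an indeterminate, $K=\F(q)$, and $t=q^2+q^{-2}$. Since
$t$ is transcendental over $\F$, the substitution $t\mapsto\beta$ is a
homomorphism to $\F$ from the ring
\[
R=\{f(t)/g(t)\;:\;f,g\text{ polynomials over }\F,\ g(\beta)\ne0\}
\subseteq K .
\]
Define $\tilde\theta_i\in R$ by $\tilde\theta_0=\theta_0$,
$\tilde\theta_1=\theta_1$ and
$\tilde\theta_{i+1}=t\tilde\theta_i-\tilde\theta_{i-1}+\gamma$. Define
$\tilde\theta^*_i$ in the same way from $\theta^*_0,\theta^*_1,\gamma^*$,
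and put $\tilde\alpha_i=s_i(t)/s_d(t)$. By \eqref{eq:rec} and Lemma
\ref{lem:alpha}, all these elements lie in $R$, and the substitution sends
them to $\theta_i,\theta^*_i,\alpha_i$. In particular
$\tilde\theta_0,\ldots,\tilde\theta_d$ are distinct.

In $K$ the recurrence for $\tilde\theta_i$ has the constant solution
$\gamma/(2-t)$, and its homogeneous part has the independent solutions
$q^{2i}$ and $q^{-2i}$. So $\tilde\theta_i$ has the form required in Lemma
\ref{lem:q}. The same is true of $\tilde\theta^*_i$, and of
$\tilde\alpha_i$ by \eqref{eq:s}. Thus \eqref{eq:key} holds for
$\tilde\theta_i,\tilde\theta^*_i,\tilde\alpha_i$. It is an identity in
$R[x,\lambda]$, so we may substitute $t\mapsto\beta$.
\end{proof}

\begin{proposition}\label{prop:main}
If $\Phi$ is not of type ${\rm III}^+$, then $P^*=P=P^\Dn$.
\end{proposition}

\begin{proof}
The first equality follows from Lemma \ref{lem:star} and $p^*_i=p_i$. For
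the second, set $x=A$ in \eqref{eq:key}, multiply by $E^*_0$, and take the
trace of each coefficient of $\lambda$. By \eqref{eq:trace} the left side
becomes $P$ and the right side becomes $P^\Dn$.
\end{proof}

\begin{note}
In type I, Lemma \ref{lem:q} applies directly with $K=\overline\F$. Let $F$
be the common value of the two sides of \eqref{eq:key}. Then
$F(A)=\sum_jH_{j,j}E_j$, so
\[
P=\alpha_1\cdots\alpha_d\sum_{j=0}^d\tr(E_jE^*_0)\;
y_0\cdots y_{j-1}\;z_{j+1}\cdots z_d .
\]
Here the symmetry is visible: $\Dn$ exchanges $y_k$ with $z_{d-k}$, and so
it only reverses the order of the summands.
\end{note}

\section{The Drinfel'd polynomial for type ${\rm III}^+$}

Suppose that $\Phi$ has type ${\rm III}^+$. Since $\beta=-2$, subtracting
consecutive instances of \eqref{eq:rec} gives
$\theta_{i+2}-\theta_i=-(\theta_{i+1}-\theta_{i-1})$. Hence
$\theta_0,\theta_2,\ldots,\theta_d$ is an arithmetic progression, and so is
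$\theta^*_0,\theta^*_2,\ldots,\theta^*_d$. In particular $d\ne0$ in $\F$,
because $\theta_d\ne\theta_0$ and $\operatorname{char}\F\ne2$.

\begin{definition}[{\cite[Definition 8.1]{IT}}]\label{def:P3}
In type ${\rm III}^+$ the {\it Drinfel'd polynomial} is $P=p_1\cdots p_d$,
where $p_i=u$ for odd $i$, and
$p_i=(i/d)^2u+(\theta_0-\theta_i)(\theta^*_0-\theta^*_i)$ for even $i$.
\end{definition}

\begin{proposition}\label{prop:plus}
If $\Phi$ has type ${\rm III}^+$, then $P^*=P=P^\Dn$.
\end{proposition}

\begin{proof}
For even $i$, the two arithmetic progressions give
\[
(\theta_0-\theta_i)(\theta^*_0-\theta^*_i)
=(i/d)^2(\theta_0-\theta_d)(\theta^*_0-\theta^*_d)=(i/d)^2(v-u),
\]
so $p_i=(i/d)^2v$. Thus $P$ is $(uv)^{d/2}$ times a scalar that depends
only on $d$. Both $*$ and $\Dn$ fix $uv$.
\end{proof}

Since $*$ and $\Dn$ generate the $D_4$ action, Propositions \ref{prop:main}
and \ref{prop:plus} together prove the theorem of Ito and Terwilliger.

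\begin{theorem}[{\cite[Theorem 8.7]{IT}}]\label{thm:main}
Over any field, the Drinfel'd polynomial of a sharp tridiagonal system
(Definitions \ref{def:P} and \ref{def:P3}) is $D_4$-invariant.
\end{theorem}

\end{document}
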